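\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}

\title{An elementary bound on the number of edges of diameter-$k$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph of diameter $k$ is diameter-$k$-critical if none of its edges can be removed without making the diameter larger. Wang, Zhang and Zhu (2024) used the Ruzsa--Szemer\'edi theorem to show that such a graph of order $n$ has at most $\frac{n^2}{2k}+k^2o(n^2)$ edges. We give a short, self-contained counting proof that needs no regularity or removal lemma. It yields the explicit bound $\frac{n^2}{2k}+2(kn)^{3/2}$ for all $n$ and all $k\geq 2$.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple. For a graph $G$, we write $e(G)$ for its number of edges, $N(v)$ and $\deg(v)$ for the neighborhood and degree of a vertex $v$, and $d(u,v)=d_G(u,v)$ for the distance between $u$ and $v$, which is infinite if no path joins them. A \emph{pair} is a set of two distinct vertices. The graph $G$ is \emph{diameter-$k$-critical} if $G$ has diameter $k$ while $G-e$ has diameter greater than $k$ for every edge $e$.

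The problem of maximizing $e(G)$ over these graphs began with the case $k=2$ and the following conjecture, usually named after Murty and Simon (see \cite{CH}).

\begin{conj}\label{MS}
A diameter-$2$-critical graph of order $n$ has at most $\lfloor n^2/4\rfloor$ edges, and only $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ attains this number.
\end{conj}

After partial results of Caccetta and H\"aggkvist \cite{CH} and Fan \cite{Fan}, F\"uredi \cite{Fu} settled Conjecture \ref{MS} for very large $n$ in 1992, using the $(6,3)$ theorem of Ruzsa and Szemer\'edi \cite{RS}. In 2026, Das and Fox \cite{DF} presented an elementary proof for all $n$.

For $k\geq 3$, Krishnamoorthy and Nandakumar \cite{KN} constructed diameter-$k$-critical graphs with $\frac{n^2}{4(k-1)}+o(n^2)$ edges and conjectured that they are extremal. Loh and Ma showed that $n^2/k$ is the right order of magnitude.

\begin{thm}\label{LM}
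(Loh and Ma \cite{LM}) A diameter-$k$-critical graph of order $n$ has at most $\frac{3n^2}{k}$ edges. If $k=3$, it has at most $\frac{n^2}{6}+o(n^2)$ edges.
\end{thm}

Wang, Zhang and Zhu extended the second estimate to every $k$.

\begin{thm}\label{WZZ}
(Wang, Zhang and Zhu \cite{WZZ}) For $k\geq 3$, a diameter-$k$-critical graph of order $n$ has at most $\frac{n^2}{2k}+k^2o(n^2)$ edges.
\end{thm}

Their proof, the only one we know of, assigns to each edge several pairs on a shortest path for which that edge is indispensable. To keep two edges from receiving the same pair, it first deletes $k^2o(n^2)$ edges. This step takes a multiplicity threshold, four auxiliary hypergraphs, the Erd\H{o}s--Kleitman partition lemma and the $(6,3)$ theorem. An inequality of F\"uredi on disjoint neighborhoods then completes the count. We use none of these tools, and prove the following.

\begin{thm}\label{main}
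For $k\geq 2$, every diameter-$k$-critical graph $G$ of order $n$ satisfies
$$e(G)\leq \frac{n^2}{2k}+2(kn)^{3/2}.$$
\end{thm}

The error term is at most $2k^2n^{3/2}$, so Theorem \ref{WZZ} follows, uniformly in $k$.

The plan is to cover the edges greedily by shortest paths. The pairs lying on these paths may number fewer than $k$ per edge, but we show that the pairs lying on none of them essentially make up the shortfall.

The counting of pairs on critical paths comes from \cite{Fu,LM,WZZ}. The idea of repaying a shortfall by moving one vertex of a pair to a neighbor is taken from Das and Fox \cite{DF}, who do this along a matching for $k=2$. We replace the matching by a weighted average, as in the usual proof of the friendship paradox. Greedy selection of shortest paths is familiar from the theory of spanners, for example \cite{BKMP}; see also \cite{BCE} for a related bound on distance preservers.

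Section 2 chooses the paths and establishes two lemmas about them. Section 3 proves Theorem \ref{main}.

\section{Two lemmas on critical paths}

From now on, $G$ is a diameter-$k$-critical graph of order $n$ with $k\geq 2$, and its edges are $e_1,\ldots,e_m$. For each $i$, fix vertices $p_i,q_i$ with $d_{G-e_i}(p_i,q_i)>k$. Thus every $(p_i,q_i)$-walk of length at most $k$ uses $e_i$.

For $i=1,\ldots,m$ in turn, let $P_i$ be a shortest $(p_i,q_i)$-path in $G$ with as few edges outside $P_1\cup\cdots\cup P_{i-1}$ as possible. We call these the \emph{new edges} of $P_i$. Let $s_i$ be their number and let $\ell_i$ be the length of $P_i$, so that $0\leq s_i\leq \ell_i\leq k$. Since $P_i$ contains $e_i$, each edge of $G$ is new for exactly one path, and $\sum_i s_i=m$.

A pair is \emph{covered} if some $P_i$ contains both of its vertices, and \emph{free} otherwise. In particular, every edge is a covered pair. Two vertices of $P_i$ form a \emph{new pair} of $P_i$ if the subpath between them contains a new edge of $P_i$.

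\begin{lem}\label{new}
The path $P_i$ has at least $s_i\ell_i-\binom{s_i}{2}$ new pairs, and no pair is new for two of the paths.
\end{lem}

\begin{proof}
A subpath of $P_i$ is determined by its two end edges, which may coincide. The number of subpaths with at least one new end edge is $s_i\ell_i-\binom{s_i}{2}$, which gives the first assertion.

Suppose that a new pair $\{x,y\}$ of $P_i$ lies on $P_j$ for some $j<i$. Replace the part of $P_i$ between $x$ and $y$ by the corresponding part of $P_j$. The result is a shortest $(p_i,q_i)$-path with fewer new edges, a contradiction.
\end{proof}

Let $J_i=\{z: d(p_i,z)+d(z,q_i)\leq k\}$, and note that $V(P_i)\subseteq J_i$. The \emph{exceptional set} $X_i$ consists of $J_i$ and all vertices $z$ with the following property:
\begin{itemize}
\item[$(*)$] for some new pair $\{c,y\}$ of $P_i$, the vertex $c$ lies on a shortest $(z,y)$-path and $\{z,y\}$ is a covered pair.
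\end{itemize}

\begin{lem}\label{few}
$\sum_i|X_i|\leq 2k^2n^2$.
\end{lem}

\begin{proof}
Fix a vertex $z$ and a breadth-first search tree rooted at $z$. If $z\in J_i$, this tree contains a $(p_i,q_i)$-walk of length at most $k$, and hence contains $e_i$. So $z$ belongs to at most $n-1$ of the sets $J_i$, and $\sum_i|J_i|\leq n^2$.

If $z$ satisfies $(*)$ for $P_i$, then the triple $(z,y,c)$ determines $i$ by Lemma \ref{new}. It therefore suffices to count such triples. The vertices $z,y$ lie on some $P_j$, and $c$ is on a shortest path between them. Hence $c$ is on a shortest $(p_j,q_j)$-path, and $c\in J_j$. Each $j$ thus accounts for at most $(k+1)k|J_j|$ triples. Altogether, $\sum_i|X_i|\leq (1+k+k^2)n^2\leq 2k^2n^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $f(z)$ be the number of free pairs containing $z$, and put
$$W_i=s_i(k-\ell_i)+\binom{s_i}{2},\qquad W=\sum_i W_i.$$
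By Lemma \ref{new}, at least $\sum_i(ks_i-W_i)=km-W$ pairs are covered. Consequently,
\begin{equation}\label{count}
2km\leq n^2+2W-\sum_z f(z).
\end{equation}
Our task is to show that $\sum_z f(z)$ is at least $2W$, up to a small error.

Call $P_i$ \emph{special} if $s_i=\ell_i=k-1$, and \emph{ordinary} otherwise. We distribute the shortfall $W_i$ over the new pairs of $P_i$ as follows.
\begin{itemize}
\item An ordinary path gives weight $k-\ell_i+\frac{s_i-1}{2}$ to each of its new edges.
\item A special path gives weight $1$ to each of its $\binom{k}{2}=W_i$ pairs.
\end{itemize}
By Lemma \ref{new}, no pair receives weight from two paths. Let $w(a,y)$ be the weight of $\{a,y\}$, taken to be $0$ if none was given or if $a=y$. Let $w_i(a)$ be the total weight that $P_i$ gives to pairs containing $a$, and set $w(a)=\sum_i w_i(a)=\sum_y w(a,y)$.

Since $s_i\leq\ell_i\leq k$, every pair has weight between $0$ and $k-1$, and $W_i\leq s_ik-s_i^2/2\leq k^2/2$. For either kind of path, $w_i(a)$ is at most $k-1$ times the number of new edges of $P_i$ at $a$. Hence
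\begin{equation}\label{easy}
\sum_a w_i(a)\leq k^2\qquad\text{and}\qquad w(a)\leq (k-1)\deg(a).
\end{equation}

The next lemma turns new pairs into free pairs.

\begin{lem}\label{move}
Let $a\in V(P_i)$ and $z\in N(a)\setminus X_i$. Then there are at least $w_i(a)$ vertices $y$ such that $\{a,y\}$ is a new pair of $P_i$ and $\{z,y\}$ is free.
\end{lem}

\begin{proof}
We may assume $s_i\geq 1$. Direct the edges of $P_i$ away from $a$, and say that an edge from $c$ to $y$ \emph{rises} if $d(z,y)=d(z,c)+1$. The differences $d(z,y)-d(z,c)$ along the edges of $P_i$ are at most $1$. As $z\notin J_i$, their sum is
$$d(z,p_i)+d(z,q_i)-2\geq k-1.$$
So at least $k-1$ edges rise, and $\ell_i$ is $k$ or $k-1$.

If $\ell_i=k$, then at least $s_i-1$ new edges rise. Their heads are distinct, and each is a suitable $y$ because $(*)$ fails for $z$. This suffices, since $w_i(a)\leq 2\cdot\frac{s_i-1}{2}$.

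If $\ell_i=k-1$, then all edges rise, so $a$ lies on a shortest path from $z$ to each vertex of $P_i$. As $(*)$ fails, every $y$ that forms a new pair of $P_i$ with $a$ is suitable. These vertices include the $s_i$ heads of the new edges. We have $w_i(a)\leq s_i$ unless $P_i$ is ordinary and has two new edges at $a$. In that case all $k-1$ other vertices of $P_i$ are suitable, and $w_i(a)=s_i+1\leq k-1$.
\end{proof}

We deduce that, up to an error, $f(z)$ is at least a weighted average of the numbers $w(a)$.

\begin{lem}\label{average}
There are numbers $r(z)\geq 0$ with $\sum_z r(z)\leq 4k^5n^2$ such that every vertex $z$ satisfies
$$\sum_a w(z,a)\bigl(w(a)-f(z)\bigr)\leq r(z).$$
\end{lem}

\begin{proof}
Fix $z$, and group the terms by the path that gives weight to $\{z,a\}$.

If that path is ordinary, then $z\in N(a)$. Apply Lemma \ref{move} to every $P_i$ through $a$ with $z\notin X_i$. By Lemma \ref{new}, different paths supply different vertices $y$, so
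$$w(a)-f(z)\leq \sum_{i:\,z\in X_i}w_i(a).$$
By \eqref{easy} and $w(z,a)\leq k$, all terms of this kind together contribute at most $k^3|\{i:z\in X_i\}|$.

Now let $P_i$ be a special path through $z$, and let $A=V(P_i)\setminus\{z\}$, so that $|A|=k-1$. Take $a\in A$ and $u\in N(a)\setminus X_i$. Since $w_i(a)=k-1$, Lemma \ref{move} shows that $u$ forms a free pair with every vertex of $P_i$ other than $a$. In particular, $\{u,z\}$ is free, and $a$ is the only neighbor of $u$ on $P_i$. Hence $f(z)\geq\sum_{a\in A}(\deg(a)-|X_i|)$. By \eqref{easy}, the terms belonging to $P_i$ contribute
$$\sum_{a\in A}\bigl(w(a)-f(z)\bigr)\leq (k-1)\Bigl(\sum_{a\in A}\deg(a)-f(z)\Bigr)\leq k^2|X_i|.$$

Let $r(z)$ be the sum of these upper bounds. A special path has $k$ vertices, so Lemma \ref{few} gives $\sum_z r(z)\leq 2k^3\sum_i|X_i|\leq 4k^5n^2$.
\end{proof}

To finish, let $t=2k^{5/2}n^{1/2}$ and $L(z)=w(z)+t$. Lemma \ref{average} can be rewritten as
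$$\sum_a w(z,a)L(a)\leq w(z)\bigl(f(z)+t\bigr)+r(z).$$
Divide by $L(z)$, which is at least $w(z)$ and at least $t$, and sum over $z$. Since $x+1/x\geq 2$ for $x>0$, we obtain
$$2W\leq\sum_{\{z,a\}}w(z,a)\left(\frac{L(a)}{L(z)}+\frac{L(z)}{L(a)}\right)\leq \sum_z f(z)+nt+\frac{4k^5n^2}{t}.$$
The last two terms add up to $4k^{5/2}n^{3/2}$. By \eqref{count}, $2km\leq n^2+4k^{5/2}n^{3/2}$, and dividing by $2k$ proves Theorem \ref{main}. \hfill$\blacksquare$

\vskip 5mm
\noindent{\bf Remarks.}
The argument applies to any connected graph in which each edge $e$ has a pair $\{p,q\}$ with $d_G(p,q)\leq k<d_{G-e}(p,q)$, whatever the diameter. For $k=2$ the bound is weaker than the exact result of \cite{DF}. For $k\geq 3$ it improves the error term of Theorem \ref{WZZ}, but it does not narrow the gap between the constant $\frac{1}{2k}$ and the value $\frac{1}{4(k-1)}$ conjectured in \cite{KN}.

\end{document}
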